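# Bandits beyond metric spaces: optimal regret at all rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic bandits whose payoff function lies in an arbitrary known class. For Lipschitz classes, Kleinberg, Slivkins and Upfal expressed the optimal regret exponent through a max-min dimension, and asked about structures that include both Lipschitz and linear payoffs. The general theories developed since then address either asymptotic logarithmic regret or worst-case regret of order at least $\sqrt T$.

We give a criterion that applies at all rates. It involves only non-adaptive sequences of arms. For every class of finite covering dimension and every horizon, it determines up to polylogarithmic factors which assignments of regret bounds to instances are achievable. We also show that, with instance-dependent constants, countably many algorithms can be combined without loss at any rate $\omega(\log t)$. This gives a max-min principle for all closed classes, and a max-min formula for the optimal exponent of all closed finite-dimensional classes. The same formula gives the known exponent for Lipschitz bandits. For linear bandits in the plane, it takes every value in $(0,\frac12]$.

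**Keywords:** multi-armed bandits, regret, structured payoffs, instance-dependent bounds, model selection.

## 1 Introduction

A bandit algorithm with many arms has to rely on prior knowledge about their payoffs. A metric is one form of such knowledge, and a linear model is another. In general, the knowledge is a class $F$ of possible payoff functions. We ask what regret a given class permits.

Let $X$ be a countable set of arms, and give $\Omega=[\frac14,\frac34]^X$ the product topology. An *instance* is a function $\mu\in F\subseteq\Omega$. Playing arm $x$ returns an independent 0-1 payoff with mean $\mu(x)$. The regret of an algorithm $\mathcal A$ is
$$R_{\mathcal A}(t,\mu)=\mathbb E\sum_{s\le t}\Delta_\mu(x_s),\qquad \Delta_\mu(x)=\sup\mu-\mu(x).$$
Section 3 explains how this model accommodates continuous arm sets and general bounded payoffs.

The class $F$ is *$f$-tractable* if some algorithm has $R_{\mathcal A}(t,\mu)\le C_\mu f(t)$ for all $\mu\in F$ and all $t$. It is *uniformly* $f$-tractable if $C_\mu$ need not depend on $\mu$. The *optimal exponent* $\gamma^*(F)$ is the infimum of all $\gamma>0$ such that $F$ is $t^\gamma$-tractable.

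### 1.1 Prior work

Kleinberg, Slivkins and Upfal (2019), henceforth KSU, treated Lipschitz functions on a compact metric space. If its max-min-covering dimension is $d\in(0,\infty)$, the optimal exponent is $\frac{d+1}{d+2}$. They also proved a dichotomy: either every rate $\omega(\log t)$ is achievable, or no rate $o(\sqrt t)$ is.

Two theories deal with general classes.

- Graves and Lai (1997) identify the best coefficient of $\log t$ as $t\to\infty$; see also Dong and Ma (2023). Jun and Zhang (2020) and Wagenmaker and Foster (2023) give finite-time bounds built around this coefficient.
- The decision-estimation coefficient (Foster et al., 2021, 2023; Glasgow and Rakhlin, 2023) describes worst-case regret up to a factor depending on the entropy of the class. The matching bounds are designed for regret of order at least $\sqrt T$. They carry growth or size conditions on the coefficient, or additive terms of that order.

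Neither theory describes all trade-offs between the regrets of different instances. Such *Pareto frontiers* are known in particular models (Lattimore, 2015; Hadiji, 2019).

### 1.2 Present scope

We consider three questions.

**(Q1)** Given a horizon and a target regret for each instance, can one algorithm meet all the targets?

**(Q2)** What replaces the max-min-covering dimension when there is no metric?

**(Q3)** Does the gap between $\log t$ and $\sqrt t$ persist for other structures?

### 1.3 Our contributions: finite horizon

Fix a horizon $T\ge2$. A *profile* is a function $B:F\to[1,\infty)$. It is *achievable* if some algorithm has $R_{\mathcal A}(T,\mu)\le B(\mu)$ for all $\mu\in F$.

A *schedule* is a sequence $\sigma\in X^T$. Given a *reference* $\nu\in\Omega$, which need not lie in $F$, put
$$I_t(\sigma;\mu,\nu)=\sum_{s\le t}\big(\mu(\sigma_s)-\nu(\sigma_s)\big)^2 .$$
The *blind regret* of $\sigma$ is the regret that it incurs on $\mu$ until it separates $\mu$ from $\nu$:
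$$L(\sigma;\mu,\nu)=\sum_{t=1}^T\Delta_\mu(\sigma_t)\,\mathbf 1\{I_{t-1}(\sigma;\mu,\nu)\le1\}.$$

**Definition.** A profile $B$ is *plannable* if for every $\nu\in\Omega$ there is a random schedule $\sigma$ such that $\mathbb E\,L(\sigma;\mu,\nu)\le B(\mu)$ for all $\mu\in F$.

This definition involves no observations and no adaptive choices. Let $N_\varepsilon(F)$ be the least number of sets of sup-norm diameter at most $\varepsilon$ that cover $F$.

**Theorem 1.1.** *There is an absolute constant $c$ such that the following holds for every class $F$, horizon $T\ge2$ and profile $B$.*

*(a) If $B$ is achievable, then $(c\log T)\,B$ is plannable.*

*(b) If $B$ is plannable and $N=N_{1/T}(F)<\infty$, then $c\log(2N)\log(NT)\,B$ is achievable.*

There is no additive $\sqrt T$, no dependence on the number of arms, and no assumption on gaps or on uniqueness of the best arm.

Suppose that $F$ is a Hölder-continuous image, in sup norm, of a compact subset of $\mathbb R^d$. Then $\log N=O_F(\log T)$, and the theorem determines the whole Pareto frontier within a factor $O_F(\log^3T)$. Constant profiles give the minimax regret, wherever it lies between $1$ and $T$.

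The theorem also shows that one lower-bound technique suffices. For finite $X$ and $F$, the minimax theorem says that $B$ fails to be plannable exactly when there are a reference $\nu$ and a prior $\pi$ with
$$\mathbb E_{\mu\sim\pi}\big[L(\sigma;\mu,\nu)/B(\mu)\big]>1\quad\text{for every schedule }\sigma.$$
A needle-in-a-haystack bound takes $\nu$ to be the haystack. A Graves–Lai bound takes $\nu$ to be the instance under study. Up to the stated factors, every valid lower bound has a certificate of this form.

The dependence on $N$ cannot be removed.

**Theorem 1.2.** *There are arbitrarily large finite classes $F$, each with a horizon and a plannable constant profile $b$, whose minimax regret is $\Omega\big(b\log|F|/(\log\log|F|)^2\big)$.*

### 1.4 Our contributions: per-class optimality

Call $f:\mathbb N\to[1,\infty)$ *superlogarithmic* if it is non-decreasing and $f(t)/\log t\to\infty$. The next two theorems need no entropy assumption.

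**Theorem 1.3.** *Let $f$ be superlogarithmic. Given countably many algorithms, there is a single algorithm with regret $O_\mu(f(t))$ on every $\mu\in\Omega$ on which at least one of them has regret $O_\mu(f(t))$. In particular, a countable union of $f$-tractable classes is $f$-tractable.*

For example, take all computable algorithms. The resulting decision rule is given $f$ and no structural information. It attains rate $f$ wherever any computable algorithm does.

The theorem is false for $f(t)=1+\log t$. On a countably infinite compact metric space, each Lipschitz instance has a constant algorithm with zero regret. Yet KSU show that this class is not $(\log t)$-tractable.

**Theorem 1.4 (max-min principle).** *Let $F\subseteq\Omega$ be closed and let $f$ be superlogarithmic. Then $F$ is $f$-tractable if and only if every non-empty closed $H\subseteq F$ has a non-empty relatively open subset that is uniformly $f$-tractable.*

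Theorem 1.1 turns this principle into a formula. Let $D_T(H)$ be the infimum of the constants $b\ge1$ that are plannable for the class $H$ at horizon $T$. Define the *planning exponent* and its max-min version by
$$\mathrm{PE}(H)=\limsup_{T\to\infty}\frac{\log D_T(H)}{\log T},\qquad
\mathrm{MaxMinPE}(F)=\sup_{\emptyset\ne H\subseteq F}\ \ \inf_{\emptyset\neq U\text{ open in }H}\mathrm{PE}(U).$$
We measure the entropy of $F$ by KSU's log-covering dimension, applied to the class rather than to the arms:
$$\mathrm{LCD}(F)=\limsup_{\varepsilon\to0}\frac{\log\log (3N_\varepsilon(F))}{\log(1/\varepsilon)}.$$

**Theorem 1.5.** *For every non-empty closed $F\subseteq\Omega$,*
$$\mathrm{MaxMinPE}(F)\le\gamma^*(F)\le\mathrm{MaxMinPE}(F)+2\,\mathrm{LCD}(F).$$
*In particular, $\gamma^*(F)=\mathrm{MaxMinPE}(F)$ if $F$ has finite covering dimension in sup norm.*

The formula is also exact for Lipschitz classes, although their entropy is large. The dichotomy, however, fails already for linear payoffs.

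**Theorem 1.6.** *(a) For the Lipschitz class of a compact metric space of max-min-covering dimension $d\in(0,\infty)$, we have $\mathrm{MaxMinPE}=\gamma^*=\frac{d+1}{d+2}$.*

*(b) For every $\gamma\in(0,\frac12]$ there is a bounded set $X\subset\mathbb R^2$ such that the class $\{\frac12+\langle\theta,\cdot\rangle:\|\theta\|\le\frac19\}$ has $\mathrm{MaxMinPE}=\gamma^*=\gamma$.*

### 1.5 Discussion

**Limitations.** Our algorithms are decision rules, and we make no claim about their running time. The instance-dependent constants in Theorem 1.3 can be very large. For a general class of large entropy, Theorem 1.4 reduces the problem to uniform regret bounds but does not evaluate them.

**Map of the paper.** Sections 2 and 3 give related work and preliminaries. Section 4 proves Theorems 1.1 and 1.2. Section 5 proves Theorems 1.3–1.5, and Section 6 proves Theorem 1.6.

## 2 Related work

**General classes.** Hanneke and Wang (2024) and Chen et al. (2024) characterize the classes with uniformly sublinear regret. Chen and Rakhlin (2025) extend the decision-estimation coefficient to unions of convex classes. References outside the class play a central role in Foster et al. (2023), and Glasgow and Rakhlin (2023) use stopping times in their lower bound. Their coefficients evaluate one distribution over arms. Blind regret keeps the order of play, so an arm may be used once the instances for which it is costly have been separated from the reference.

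**Exact learning.** Our upper bound adapts the halving argument behind the extended teaching dimension (Moshkov, 1983; Hegedűs, 1995), which tests the majority vote of the surviving hypotheses. Amin, Kearns and Syed (2011) give a related characterization for noiseless maximization. What we add is a cost that is tight for noisy regret on each instance, and an inequality for the pointwise median that holds along every sequence of arms.

**Model selection.** Master algorithms that monitor observed payoffs (Agarwal et al., 2017; Pacchiano et al., 2020) pay an overhead of order $\sqrt T$. Pacchiano et al. show that this is essentially necessary, even when a base algorithm has logarithmic regret. Their hard instance depends on the horizon, so it does not contradict Theorem 1.3.

Our proof of that theorem uses the closed-set tests of Cover (1973) and Dembo and Peres (1994). For constant algorithms, the $\omega(\log t)$ rate goes back to Lai and Yakowitz (1995). The category argument in Theorem 1.4 is the standard one for packing dimension (Tricot, 1982). Bousquet et al. (2021) study instance-dependent constants in supervised learning.

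## 3 Preliminaries

Logarithms are natural. An algorithm chooses each arm as a measurable function of a random seed and the earlier payoffs. Always $0\le\Delta_\mu\le\frac12$.

**Concentration.** We use two standard facts. By Hoeffding's lemma, a centered variable $Y$ confined to an interval of length $w$ has $\mathbb E e^{Y}\le e^{w^2/8}$. By Ville's inequality, a non-negative supermartingale that starts at $1$ ever exceeds $a$ with probability at most $1/a$.

**Perturbation.** The logarithm is 4-Lipschitz on $[\frac14,\frac34]$. Hence changing the mean payoff in round $t$ by at most $\eta_t$ changes the probability of any history by a factor of at most
$$\exp\Big(4\sum_t\eta_t\Big).\tag{1}$$

**Generality of the model.** A payoff $y\in[0,1]$ can be replaced by a bit with mean $\frac14+\frac y2$. Our upper bounds therefore apply to all bounded payoff distributions, after rescaling the class.

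An equicontinuous class on a compact metric space can be restricted to a countable dense set of arms. In round $t$, substitute an arm whose mean is within $2^{-t}$ of that of the requested arm, for every instance. By (1), regret $R$ becomes at most $e^4R+1$.

**Stretching.** The *$m$-stretch* of a schedule plays each entry $m$ times in a row. We call these $m$ rounds a *block*.

## 4 Achievable regret profiles

### 4.1 From algorithms to schedules: proof of Theorem 1.1(a)

Let $\mathcal A$ achieve $B$. Fix $\nu\in\Omega$ and put $m=\lceil32\log T\rceil$. Run $\mathcal A$ on $\nu$, obtaining arms $y_1,\dots,y_T$ and payoffs $r_1,\dots,r_T$. Let $\sigma$ be the $m$-stretch of $(y_t)$, cut to length $T$. Its law does not depend on $\mu$.

Fix $\mu\in F$, and put
$$d_s=\mu(y_s)-\nu(y_s),\qquad J_t=\sum_{s\le t}d_s^2,\qquad E_t=\{J_{t-1}\le1/m\}.$$
The first $t-1$ blocks contribute $mJ_{t-1}$ to $I(\sigma;\mu,\nu)$. So block $t$ contributes to the blind regret only on $E_t$, and
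$$L(\sigma;\mu,\nu)\le m\sum_{t\le T}\Delta_\mu(y_t)\mathbf 1_{E_t}.\tag{2}$$

We must compare the expectations of this sum under $\nu$ and under $\mu$. A total variation bound would lose an additive term proportional to $T$, so we bound the likelihood ratio instead.

Let $z_s$ be the logarithm of the ratio of the probabilities of $r_s$, given $y_s$, under $\nu$ and under $\mu$. Put $Z_t=\sum_{s\le t}z_s$.

**Claim 4.1.** $\Pr_\nu[E_t\text{ and }Z_{t-1}>2]\le1/T$.

*Proof.* We have $|z_s|\le4|d_s|$. The conditional mean $k_s$ of $z_s$ under $\nu$ is a Bernoulli KL-divergence, so
$$k_s\le \frac{d_s^2}{\mu(y_s)(1-\mu(y_s))}\le6d_s^2 .$$
By Hoeffding's lemma, $\exp\big(\lambda\sum_{s\le t}(z_s-k_s)-8\lambda^2J_t\big)$ is a supermartingale under $\nu$.

On the event in question, $\sum_{s<t}k_s\le6/m\le1$, and therefore $\sum_{s<t}(z_s-k_s)>1$. Markov's inequality bounds the probability by $\exp(-\lambda+8\lambda^2/m)$. For $\lambda=m/16$ this equals $e^{-m/32}\le1/T$. ∎

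Both $y_t$ and $E_t$ are determined by the seed and the first $t-1$ payoffs. The likelihood ratio of these data is $e^{Z_{t-1}}$. Splitting according to whether $Z_{t-1}\le2$ gives
$$\mathbb E_\nu\big[\Delta_\mu(y_t)\mathbf 1_{E_t}\big]\le e^2\,\mathbb E_\mu\big[\Delta_\mu(y_t)\big]+\frac1{2T}.$$
Summing over $t$ and using (2),
$$\mathbb E\,L(\sigma;\mu,\nu)\le m\big(e^2B(\mu)+\tfrac12\big)\le8mB(\mu).\qquad∎$$

### 4.2 The median algorithm

First let $F$ be finite, with $|F|=N$, and let $B$ be plannable. Put $\beta=\log(NT)$ and $m=\lceil16\beta\rceil$.

Write $\mathbf x=(x_s)$ for the arms played and $(r_s)$ for the payoffs. Let $S_t(g)=\sum_{s\le t}(g(x_s)-r_s)^2$. The *surviving* functions are $V_0=F$ and
$$V_t=\Big\{g\in V_{t-1}:\ S_t(g)\le\min_{h\in F}S_t(h)+\beta\Big\}.$$

The algorithm runs in phases until round $T$.

> **One phase of the median algorithm.**
> 1. Let $V$ be the current set of survivors.
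> 2. For each arm $x$, let $\nu(x)$ be a median of the values $(g(x))_{g\in V}$.
> 3. Draw a fresh schedule $\sigma$ from the distribution that plannability provides for $\nu$.
> 4. Play the $m$-stretch of $\sigma$. End the phase after the first round $t$ with $|V_t|\le\frac34|V|$.

If no function survives, the algorithm plays arbitrarily. There are at most $1+\log_{4/3}N$ phases.

### 4.3 Analysis: proof of Theorem 1.1(b)

Fix the instance $\mu\in F$. Call a run *clean* if
$$S_t(g)-S_t(\mu)\ge\tfrac12I_t(\mathbf x;g,\mu)-\beta\qquad\text{for all }g\in F,\ t\le T.$$

**Claim 4.2.** *A run is clean with probability at least $1-1/T$. In a clean run, $\mu$ always survives, and every $g\in V_t$ has $I_t(\mathbf x;g,\mu)\le4\beta$.*

*Proof.* Put $d_s=g(x_s)-\mu(x_s)$ and $\xi_s=r_s-\mu(x_s)$. Then
$$S_t(g)-S_t(\mu)=\sum_{s\le t}(d_s^2-2d_s\xi_s).$$
By Hoeffding's lemma, $\exp\sum_{s\le t}(2d_s\xi_s-\frac12d_s^2)$ is a supermartingale. It ever exceeds $e^\beta$ with probability at most $1/(NT)$. A union bound over $g$ gives the first statement.

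In a clean run, $S_t(\mu)\le S_t(g)+\beta$ for all $g$, so $\mu$ survives. A survivor $g$ has $S_t(g)\le S_t(\mu)+\beta$, which gives $\frac12I_t(\mathbf x;g,\mu)\le2\beta$. ∎

A schedule carries no guarantee once it has separated $\mu$ from $\nu$, and the algorithm does not know when that happens. The next lemma shows that the phase always ends in time.

**Lemma 4.3.** *In a clean run, a phase with reference $\nu$ and schedule $\sigma$ has $\sum\Delta_\mu(x_t)\le m\,L(\sigma;\mu,\nu)$, where the sum is over the rounds of the phase.*

*Proof.* Suppose that the phase starts after round $t_0$, with survivors $V$. Let $t$ be one of its rounds. Then $|V_{t-1}|>\frac34|V|$.

Fix an arm $x$. At least half of the functions in $V$ have $g(x)\ge\nu(x)$, and at least half have $g(x)\le\nu(x)$. Whichever side $\mu(x)$ lies on, at least half of them satisfy
$$|g(x)-\mu(x)|\ge|\nu(x)-\mu(x)|.$$
More than $|V|/4$ of these functions lie in $V_{t-1}$. Therefore, for every $x$,
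$$\frac{|V|}4\big(\nu(x)-\mu(x)\big)^2\le\sum_{g\in V_{t-1}}\big(g(x)-\mu(x)\big)^2.$$
Sum this over $x=x_s$ for $t_0<s<t$. By Claim 4.2, the right side sums to at most $4\beta|V|$. Hence
$$\sum_{t_0<s<t}\big(\nu(x_s)-\mu(x_s)\big)^2\le16\beta\le m.$$

If round $t$ is in block $j$, the left side is at least $m\,I_{j-1}(\sigma;\mu,\nu)$. So every block $j$ that is started satisfies $I_{j-1}(\sigma;\mu,\nu)\le1$. It costs at most $m\Delta_\mu(\sigma_j)$, which is $m$ times its term in $L$. ∎

Conditionally on the history at the start of a phase, $\mathbb E\,L(\sigma;\mu,\nu)\le B(\mu)$. Since $L\ge0$, we may drop the indicator of a clean run before taking this expectation. Runs that are not clean contribute at most $\frac1T\cdot\frac T2$. Thus
$$R(T,\mu)\le m\,(1+\log_{4/3}N)\,B(\mu)+\tfrac12.\tag{3}$$

**Infinite classes.** Cover $F$ by non-empty subsets $F_1,\dots,F_N$ of diameter at most $1/T$. Choose $g_i\in F_i$ with $B(g_i)\le2\inf_{F_i}B$, and run the median algorithm on $\{g_1,\dots,g_N\}$.

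For $\mu\in F_i$ we have $\Delta_\mu\le\Delta_{g_i}+2/T$. By (1), $R(T,\mu)\le e^4R(T,g_i)+2$. Now apply (3) and $B(g_i)\le2B(\mu)$. ∎

### 4.4 The entropy factor: proof of Theorem 1.2

The example uses the pigeonhole principle. A collision always exists and is easy to verify, but it is hard to find.

Let $n=2^\ell\ge64$ and $T=n/8$. Instances are indexed by the surjections $h:\{1,\dots,n+1\}\to\{0,1\}^\ell$. Each has exactly one colliding pair, and $\log|F|=\Theta(n\log n)$. There are two kinds of arms:

- Arm $(i,j)$, for $j\le\ell$, has mean $\frac14+\frac14h(i)_j$.
- Arm $\{i,i'\}$, for $i\neq i'$, has mean $\frac34$ if $h(i)=h(i')$, and mean $\frac14$ otherwise.

**The constant $b=65\ell$ is plannable.** Given $\nu$, put $\hat h(i)_j=\mathbf 1\{\nu(i,j)\ge\frac38\}$. Choose $i\ne i'$ with $\hat h(i)=\hat h(i')$. The schedule plays each of the $2\ell$ arms $(i,j)$ and $(i',j)$ 65 times and then stays on $\{i,i'\}$, stopping at round $T$.

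The first part costs at most $65\ell$. If $h$ agrees with $\hat h$ at $i$ and $i'$, the final arm is optimal. Otherwise some arm of the first part has $|\mu-\nu|\ge\frac18$, so that part raises $I$ above $1$. In both cases $L\le65\ell$.

**Every algorithm has regret $\Omega(n)$.** Draw $h$ uniformly. Each round can be simulated by inspecting $h$ at the one or two points named by the arm. So at most $n/4$ points are inspected.

Condition on the colliding pair. Until both of its points have been inspected, the values seen are uniformly random distinct strings. We can therefore couple the run with one that always receives such strings, and whose inspected set is independent of the pair. Both points are thus inspected with probability at most
$$\binom{n/4}2\Big/\binom{n+1}2\le\frac1{16}.$$
Otherwise the optimal arm is never played, and every round costs at least $\frac14$.

The minimax regret is therefore $\Omega(n)=\Omega(b\,n/\log n)$, which is the claimed bound. ∎

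## 5 Optimal per-class performance

The space $\Omega$ is compact and metrizable. The following lemma implies that a false regret guarantee can be refuted by estimating finitely many arms to finite precision.

**Lemma 5.1.** *For any algorithm $\mathcal A$, function $f$ and constant $C$, the set $\{\mu\in\Omega: R_{\mathcal A}(t,\mu)\le Cf(t)\text{ for all }t\}$ is closed.*

*Proof.* For a fixed seed, the first $t$ rounds of $\mathcal A$ form a finite decision tree. Its expected payoff is a polynomial in finitely many coordinates of $\mu$. By bounded convergence, the expected payoff of $\mathcal A$ is continuous in $\mu$.

The function $\mu\mapsto\sup\mu$ is lower semicontinuous. Hence so is $R_{\mathcal A}(t,\cdot)$, and the set is an intersection of closed sets. ∎

### 5.1 Combining algorithms: proof of Theorem 1.3

List all pairs of a given algorithm and a positive integer as $(\mathcal A_k,C_k)$, $k\ge1$. Let
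$$G_k=\{\mu\in\Omega: R_{\mathcal A_k}(t,\mu)\le C_kf(t)\text{ for all }t\}.$$
The master algorithm looks for the first $k$ with $\mu\in G_k$. It never estimates the regret of $\mathcal A_k$ from the payoffs that $\mathcal A_k$ earns.

**Exploration rounds.** Put $e(0)=0$ and $e(t)=\min\{e(t-1)+1,\lfloor f(t)\rfloor\}$. Round $t$ is an exploration round if $e(t)>e(t-1)$. Unrolling the recursion gives
$$\min\{t/2,\ \lfloor f(\lceil t/2\rceil)\rfloor\}\le e(t)\le f(t).$$
In particular, $e(t)/\log t\to\infty$.

List the arms as $a_1,a_2,\dots$, with repetitions if $X$ is finite. The $j$-th exploration round samples $a_i$, where $2^{i-1}$ is the largest power of two dividing $j$. By time $t$, index $i$ has a deterministic number $n_i(t)\ge\lfloor e(t)/2^i\rfloor$ of samples. Let $\hat\mu_i(t)$ be their average, and put
$$\rho_i(t)=\sqrt{\frac{i+\log t}{n_i(t)}},\qquad Q_t=\{g\in\Omega:\ |g(a_i)-\hat\mu_i(t)|\le\rho_i(t)\text{ whenever }n_i(t)>0\}.$$
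For each $i$, we have $\rho_i(t)\to0$. Hoeffding's inequality gives
$$\Pr[\mu\notin Q_t]\le\sum_{i\ge1}2e^{-2i}t^{-2}\le t^{-2}.$$

**Other rounds.** The master keeps one copy of each $\mathcal A_k$, and each copy sees only its own rounds. Let $k(t)$ be the least $k$ with $G_k\cap Q_t\ne\emptyset$, or $1$ if there is none. In round $t$, copy $k(t)$ takes its next step.

**Analysis.** Let $k^*$ be the least index with $\mu\in G_{k^*}$. By Lemma 5.1, the set $\bigcup_{k<k^*}G_k$ is closed, and it does not contain $\mu$. So for some $i_0$ and $\eta>0$, it is disjoint from
$$\{g:\ |g(a_i)-\mu(a_i)|<\eta\text{ for all }i\le i_0\}.$$
Choose $t_0$ such that $2\rho_i(t)<\eta$ for all $i\le i_0$ and $t\ge t_0$. If $t\ge t_0$ and $\mu\in Q_t$, then $Q_t$ lies in this neighborhood and meets $G_{k^*}$. Hence $k(t)=k^*$.

We may generate the payoffs from independent tables, one for each copy and one for exploration. The full sequence of arms that copy $k^*$ would play then has the law of a stand-alone run. By time $t$, the master has used an initial segment of this sequence, of length at most $t$. Since $\Delta_\mu\ge0$, the expected cost of this segment is at most $C_{k^*}f(t)$. Altogether,
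$$R(t,\mu)\le f(t)+C_{k^*}f(t)+t_0+\sum_{s\ge1}s^{-2}=O_\mu(f(t)).\qquad∎$$

### 5.2 The max-min principle: proof of Theorem 1.4

Suppose that $\mathcal A$ shows $F$ to be $f$-tractable, and let $H\subseteq F$ be non-empty and closed. The closed sets of Lemma 5.1, for $C=1,2,\dots$, cover $H$. By Baire's theorem, one of them contains a non-empty relatively open subset of $H$. That subset is uniformly $f$-tractable.

Conversely, fix a countable base of $\Omega$. Let $W$ be the union of the basic open sets $O$ for which $F\cap O$ is $f$-tractable. By Theorem 1.3, $F\cap W$ is $f$-tractable. It remains to show that the closed set $H=F\setminus W$ is empty.

If it is not, the hypothesis gives a basic set $O$ such that $H\cap O$ is non-empty and $f$-tractable. We have $F\cap O\subseteq(F\cap W)\cup(H\cap O)$, so $F\cap O$ is $f$-tractable by Theorem 1.3. Then $O\subseteq W$, contradicting $H\cap O\neq\emptyset$. ∎

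### 5.3 The optimal exponent: proof of Theorem 1.5

**Lower bound.** Let $F$ be $t^\gamma$-tractable with $\gamma>0$, and let $H\subseteq F$ be non-empty. Apply Theorem 1.4 to the closure of $H$, and intersect the resulting open set with $H$. This gives a non-empty set $U$, open in $H$, that is uniformly $t^\gamma$-tractable. By Theorem 1.1(a), $D_T(U)=O(T^\gamma\log T)$, so $\mathrm{PE}(U)\le\gamma$.

**Upper bound.** Let $\gamma>\mathrm{MaxMinPE}(F)+2\,\mathrm{LCD}(F)$. Every non-empty closed $H\subseteq F$ has a non-empty relatively open subset $U$ with $\mathrm{PE}(U)+2\,\mathrm{LCD}(F)<\gamma$.

We have $\log N_{1/T}(U)\le T^{\mathrm{LCD}(F)+o(1)}$. So for each horizon $T$, Theorem 1.1(b) gives an algorithm with regret $O(T^\gamma)$ uniformly on $U$. Running these algorithms for $T=2,4,8,\dots$ in turn shows that $U$ is uniformly $t^\gamma$-tractable. Theorem 1.4 completes the proof. ∎

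## 6 Lipschitz and linear payoffs

### 6.1 Lipschitz payoffs: proof of Theorem 1.6(a)

KSU prove that $\gamma^*\le\frac{d+1}{d+2}$. By Theorem 1.5, it suffices to show that $\mathrm{MaxMinPE}\ge\frac{b+1}{b+2}$ for every $b\in(0,d)$.

We use their ball-tree (KSU, Sections 5.1 and 5.2). It has a function $\mu_u$ for each node $u$ and a Lipschitz function $\mu_w$ for each infinite path $w$, all with values in $[\frac13,\frac23]$. A node $u$ has at least $r^{-b}$ children. They correspond to disjoint balls $B_i$ of a common radius $r$, which tends to $0$ with the depth. If $w$ passes through child $i$, then
$$\mu_w=\mu_u\text{ outside }B_i,\qquad 0\le\mu_w-\mu_u\le r/3,\qquad \sup\mu_w\ge\sup\mu_u+r/6.$$

Let $H=\{\mu_w\}$, and let $U$ be non-empty and open in $H$. There are arbitrarily deep nodes $u$ such that $U$ contains $\mu_w$ for every path $w$ through $u$. For such a node, take $k=\lceil r^{-b}\rceil\ge3$ children and one path through each. Put $T=\lfloor k/r^2\rfloor$ and $\nu=\mu_u$.

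Fix a schedule. The $i$-th instance has $I_T>1$ only if $B_i$ is played more than $9/r^2$ times. This holds for at most $k/9$ indices. Also, at most one ball is played more than $T/2$ times. Each of the remaining instances, of which there are at least $k/2$, has blind regret at least $rT/12$.

Averaging over the $k$ instances gives
$$D_T(U)\ge rT/24=\Omega\big(T^{(b+1)/(b+2)}\big).\qquad∎$$

### 6.2 Linear payoffs: proof of Theorem 1.6(b)

Write $\gamma=2/(k+3)$ with real $k\ge1$, and put $\lambda=3^{-k}$.

**The arms.** Let $C$ be the middle-thirds Cantor set. Let the measure $\omega$ put mass $\lambda^n$ at the midpoint of each gap of length $3^{-n}$. Its total mass is $\lambda/(1-2\lambda)\le1$. For $s\in C$, define
$$x(s)=\Big(\omega[0,s],\ \ 2-\int_{[0,s]}z\,d\omega(z)\Big).$$
This map is continuous on $C$, and $\|x(s)\|\le\sqrt5$. Let $E$ consist of $0$, $1$ and the endpoints of the gaps. The arms are the points $x(s)$ with $s\in E$.

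For $\|\theta\|\le\frac19$, the function $\mu_\theta=\frac12+\langle\theta,\cdot\rangle$ lies in $\Omega$, and
$$\mu_\theta(x(s))=\tfrac12+2\theta_2+\int_{[0,s]}(\theta_1-\theta_2z)\,d\omega(z).\tag{4}$$

Call $\theta$ *critical* if $\theta=a(p,1)$ with $a>0$ and $p\in C$. In that case, the gap $\Delta_\theta(s)$ of arm $x(s)$ is $a\int|z-p|\,d\omega(z)$, taken over the interval between $s$ and $p$.

Suppose that the longest gap between $s$ and $p$ has length $3^{-n}$. Then $3^{-n}\le|s-p|\le3^{1-n}$. The mass between $s$ and $p$ is at most $3\lambda^n$, and it includes an atom of mass $\lambda^n$ at distance at least $3^{-n}/2$ from $p$. So, with constants depending only on $k$,
$$\Delta_\theta(s)=\Theta\big(a|s-p|^{k+1}\big),\qquad \|x(s)-x(p)\|=O\big(|s-p|^k\big).\tag{5}$$

**Upper bound.** If $\theta_2\le0$, the integrand in (4) is non-decreasing, so $s=0$ or $s=1$ is optimal. If $\theta_2>0$ and $\theta_1/\theta_2\notin C$, the optimum is at $0$, at $1$, or at an endpoint of the gap containing $\theta_1/\theta_2$. Thus every non-critical instance has a constant algorithm with zero regret.

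For critical instances and horizon $T$, play each of the linearly independent arms $x(0)$ and $x(1)$ for $n=\lceil T^\gamma\rceil$ rounds. Solve for an estimate $\hat\theta$, and put $\hat p=\hat\theta_1/\hat\theta_2$, or $\hat p=0$ if $\hat\theta_2=0$. Then commit to some $s\in E$ with $|s-\hat p|\le\mathrm{dist}(\hat p,C)+1/T$.

The ratio is Lipschitz near $\theta$, and $|s-p|\le1$ always. Hence $|s-p|\le O_\theta(\|\hat\theta-\theta\|)+1/T$. Hoeffding's inequality gives $\mathbb E\|\hat\theta-\theta\|^{k+1}=O(n^{-(k+1)/2})$. By (5), the regret is
$$O_\theta\big(n+Tn^{-(k+1)/2}\big)=O_\theta(T^\gamma).$$
Doubling removes the need to know $T$. Theorem 1.3 combines this algorithm with the constant ones, so $\gamma^*\le\gamma$.

**Lower bound.** Let $H$ consist of the critical instances with $a<\frac1{13}$. Let $U$ be open in $H$ and contain $\mu_\theta$, where $\theta=a(p,1)$.

Switch the $n$-th ternary digit of $p$ between $0$ and $2$. This gives $p'\in C$ at distance $\alpha=2\cdot3^{-n}$ from $p$. Choose $\theta'=a'(p',1)$ so that $\langle\theta'-\theta,x(p)\rangle=0$. Since $\langle(p',1),x(p)\rangle\ge1$, we have $\|\theta'-\theta\|=O(\alpha)$. In particular, $\mu_{\theta'}\in U$ for large $n$.

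By (5) and $2k\ge k+1$, there are $c_1,c_2>0$, independent of $n$, such that every arm satisfies
$$(\mu_{\theta'}-\mu_\theta)^2(x(s))=\langle\theta'-\theta,\ x(s)-x(p)\rangle^2\le c_1\alpha^2\Delta_\theta(s)$$
and
$$\Delta_\theta(s)+\Delta_{\theta'}(s)\ge c_2\alpha^{k+1}.$$

Take $\nu=\mu_\theta$ and $T=\lceil\alpha^{-(k+3)}\rceil$, and fix a schedule. Its blind regret on $\mu_\theta$ is its full regret on $\mu_\theta$. If this is at most $1/(c_1\alpha^2)$, the first inequality shows that $\mu_{\theta'}$ is never separated from $\nu$. The two blind regrets then sum to at least $c_2T\alpha^{k+1}$.

In either case, their sum is $\Omega(\alpha^{-2})=\Omega(T^\gamma)$. Hence $\mathrm{PE}(U)\ge\gamma$, and Theorem 1.5 gives $\gamma\le\mathrm{MaxMinPE}\le\gamma^*$. ∎

## 7 Conclusions

For finite-dimensional classes, blind regret determines the finite-horizon Pareto frontier up to polylogarithmic factors, and it determines the optimal exponent exactly. The max-min form of KSU's answer holds for every closed class, because tractability above $\log t$ is preserved by countable unions.

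Three questions remain. First, the worst-case entropy factor in Theorem 1.1 lies between roughly $\log N$ and $\log^2N$, and we do not know its order. Second, it would be useful to have a natural condition, satisfied by both Lipschitz and finite-dimensional classes, that implies $\gamma^*=\mathrm{MaxMinPE}$. Third, we do not know for which classes the schedules can be found efficiently.
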